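\documentclass[10pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Mmb}{\overline{\mathcal M}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\new}{\mathrm{new}}

\begin{document}
\pagestyle{plain}

\title{The first holomorphic forms on the moduli spaces of pointed hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study holomorphic forms on a smooth projective model of the moduli space $\Hh_{g,n}$ of $n$-pointed hyperelliptic curves of genus $g\geq2$. We prove that, however large $n$ is, there are no nonzero $p$-forms with $0<p<6g+5$. In degree $6g+5$ we describe all forms by explicit polynomials, and nonzero ones exist precisely when $n\geq 4g+6$. We also bound the number of marked points needed to produce the forms of any given degree, and we treat curves with labelled Weierstrass points. The proof exchanges the marked points with the Weierstrass points and then reduces the vanishing to Lagrange interpolation.
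\end{abstract}

\maketitle

\section{Introduction}
A nonzero holomorphic form of positive degree shows that a variety is not unirational and that its cohomology is not of Tate type. On moduli spaces of curves such forms appear as marked points are added, and a basic problem is to find the least degree in which they occur. In genus one this degree is $11$, and the form comes from the cusp form of weight $12$. In genus two it is $17$, and the form lives on $\Mmb_{2,14}$. Both cases are part of the description by Canning--Larson--Payne--Willwacher in \cite{CLPW} of the holomorphic forms of degree at most $18$ on $\Mmb_{g,n}$, which follows the work in lower degrees in \cite{BFP} and \cite{CLP}.

In this article we solve the problem, in every genus $g\geq2$, for the moduli spaces $\Hh_{g,n}$ of $n$-pointed smooth hyperelliptic curves over $\C$. The least degree is
$$6g+5 .$$
Every form of this degree is uniquely a sum of pullbacks of canonical forms on $\Hh_{g,4g+6}$, and these correspond to the invariants of $4g+6$ points on $\Pb^1$ that vanish to prescribed orders along the diagonals (Theorem~\ref{thm-main}). In any degree $p>0$, all forms come from moduli spaces with at most $2p-8g-4$ marked points (Theorem~\ref{thm-vanish}). Above degree $6g+5$ we describe the canonical forms, but we do not decide whether their pullbacks give all forms.

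The closest earlier results concern the birational geometry of $\Hh_{g,n}$. This space is rational for $n\leq 4g+4$ by Casnati in \cite{Cas}, and uniruled for $n=4g+5$ by Agostini--Barros in \cite{AB}. Barros--Mullane show in \cite{BM} that it has Kodaira dimension $4g+3$ for $n=4g+6$ and is of general type for larger $n$. These results leave open whether there are forms of low degree when $n$ is large. The stability theorem of Miller--Patzt--Petersen--Randal-Williams in \cite{MPPR} is uniform in the coefficients, but it only reaches cohomology of the base in degrees below a small multiple of $g$. To our knowledge the least degree has not been determined before for any $g\geq 3$.

Our starting point is the identity $\prod_i f(x_i)=\prod_j P(\alpha_j)$ for monic polynomials $f$ and $P$ of even degree, with roots $\alpha_j$ and $x_i$ respectively. It turns the Weierstrass points of $y^2=f(t)$ into marked points on the curve $w^2=P(t)$. This geometric version of quadratic reciprocity is known from the study of intersections of quadrics and of double covers of projective space, see Terasoma \cite{Ter} and Gerkmann--Sheng--van Straten--Zuo \cite{GSSZ}. After the exchange, the leading term of a form satisfies linear relations. They are of the Koszul type familiar from infinitesimal Hodge theory (see \cite{Green}), but we derive them directly. The main step is to show by interpolation that these relations are incompatible, in low degree, with the symmetry in the Weierstrass points.

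\section*{Outline}
The sections are indicated by $\star_{\cdot}$.
\begin{itemize}
\item[$\star_2$] The holomorphic forms are decomposed into pullbacks of \emph{new} forms.
\item[$\star_3$] The new forms are transferred to a fibre power of another family of hyperelliptic curves.
\item[$\star_4$] We find linear relations for the leading term of a new form.
\item[$\star_5$] An interpolation lemma is proved for functions on tuples of distinct points.
\item[$\star_6$] The two previous sections are combined into the vanishing theorem.
\item[$\star_7$] The forms of top degree are described by polynomials.
\item[$\star_8$] The forms of degree $6g+5$ are determined and shown to exist.
\item[$\star_9$] The vanishing is restated for local systems on $\Hh_g$.
\end{itemize}

\section{New forms}\label{sec-new}
All varieties are over $\C$. For an irreducible variety $X$, let $H^{p,0}(X)$ be the space of regular $p$-forms on a smooth projective model of $X$. We view its elements as rational forms on $X$ and call them \emph{holomorphic}. We will use the following standard facts.
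\begin{itemize}
\item[$\star$] A holomorphic form is regular on every smooth variety birational to $X$.
\item[$\star$] If a finite group $G$ acts on $X$, then $H^{p,0}(X/G)=H^{p,0}(X)^G$.
\item[$\star$] We have $H^{p,0}(X\times\Pb^1)=H^{p,0}(X)$. If $X$ is unirational, then $H^{p,0}(X)=0$ for $p>0$.
\item[$\star$] A rational form of top degree is holomorphic if and only if it is square integrable.
\end{itemize}

\begin{ntn}
Fix $g\geq2$ and put $N:=2g+2$. Let $\mu=(\mu_1\geq\mu_2\geq\ldots)$ be a partition of $N$, and put $\s_\mu:=\s_{\mu_1}\times\s_{\mu_2}\times\cdots\subset\s_N$. Write $H^\mu_{g,n}$ for the coarse moduli space of $n$-pointed hyperelliptic curves of genus $g$, together with an ordering of the Weierstrass points up to $\s_\mu$. For $\mu=(N)$ this is the coarse moduli space $H_{g,n}$ of $\Hh_{g,n}$.
\end{ntn}

\begin{dfn}
Let $\iota_i$ be the birational involution of $H^\mu_{g,n}$ that replaces the $i$th marked point by its hyperelliptic conjugate. A holomorphic form $\omega$ is \emph{new} if $\iota_i^*\omega=-\omega$ for all $i$. We denote the space of new $p$-forms by $H^{p,0}_{\new}(H^\mu_{g,n})$.
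\end{dfn}

\begin{lem}\label{lem-dec}
For $p>0$, pullback along the forgetful maps gives an isomorphism
$$\bigoplus_{S}H^{p,0}_{\new}(H^\mu_{g,\abs S})\;\cong\;H^{p,0}(H^\mu_{g,n}),$$
where $S$ runs over the subsets of $\{1,\ldots,n\}$ of even cardinality at least $4$.
\end{lem}
\begin{proof}
The $\iota_i$ commute. Hence the right hand side is the direct sum, over all subsets $S$, of the spaces $E_S$ on which $\iota_i$ acts by $-1$ for $i\in S$ and by $+1$ for $i\notin S$. The product of all the $\iota_i$ is the identity, so $E_S=0$ if $\abs S$ is odd. The quotient by all the $\iota_i$ is birational to the unirational variety $\Mm_{0,N+n}/\s_\mu$, so $E_\emptyset=0$.

Let $S$ be nonempty. A general pointed hyperelliptic curve has no nontrivial automorphisms, so the generic fibre of the map to $H^\mu_{g,\abs S}$ is birational to $C^{n-\abs S}$, where $C$ is the generic curve. The quotient of $C$ by its involution is a conic with a rational point. The quotient of $H^\mu_{g,n}$ by the $\iota_i$ with $i\notin S$ is thus birational to $H^\mu_{g,\abs S}\times(\Pb^1)^{n-\abs S}$, and $E_S=H^{p,0}_{\new}(H^\mu_{g,\abs S})$.

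Finally, $H^\mu_{g,2}$ is unirational. It is dominated by the family $y^2=\prod_{j=1}^N(t-\beta_j^2)$, marked at $(0,\beta_1\cdots\beta_N)$ and at one of the points at infinity.
\end{proof}

\section{Representatives of pointed hyperelliptic curves}\label{sec-repr}
Until further notice, $n=2h+2$ with $h\geq1$.

\begin{ntn}
Put $(x_1,x_2,x_3):=(0,1,-1)$, and let $B\subset\Ab^{n-3}$ be the set of $(x_4,\ldots,x_n)$ such that $x_1,\ldots,x_n$ are distinct. On $B\times\Ab^N$, with coordinates $\alpha_1,\ldots,\alpha_N$ on the second factor, put
$$f(t):=\prod_{j=1}^N(t-\alpha_j),\qquad P(t):=\prod_{i=1}^n(t-x_i),\qquad R:=\prod_{i=1}^nf(x_i)=\prod_{j=1}^NP(\alpha_j).$$
Define three irreducible covers of $B\times\Ab^N$ by the equations
$$Y:\ y_i^2=f(x_i)\ \ (1\leq i\leq n),\qquad Y':\ w_j^2=P(\alpha_j)\ \ (1\leq j\leq N),\qquad Z:\ u^2=R.$$
The group $\s_N$ acts on all of them, permuting the $\alpha_j$ and the $w_j$, and fixing the $y_i$ and $u$.
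\end{ntn}

Let $\Dd\to B$ be the family of smooth projective curves of genus $h$ given by $w^2=P(t)$. Its $N$th fibre power $\Dd^N$ is a smooth variety, and it contains $Y'$ as a dense open subset.

\begin{lem}\label{lem-rec}
The following spaces are isomorphic:
\begin{itemize}
\item[(1)] $H^{p,0}_{\new}(H^\mu_{g,n})$;
\item[(2)] the $\s_\mu$-invariant forms in $H^{p,0}(Z)$ that change sign under $u\mapsto-u$;
\item[(3)] the $\s_\mu$-invariant forms in $H^{p,0}(\Dd^N)$ that change sign under each of the involutions $w_j\mapsto-w_j$.
\end{itemize}
\end{lem}
\begin{proof}
On a general $n$-pointed hyperelliptic curve, the coordinate $t$ is fixed by its values at the first three marked points. Demanding that $f$ be monic then fixes $y$ up to sign. So $H^\mu_{g,n}$ is birational to the quotient of $Y$ by $\s_\mu$ and by the simultaneous change of sign of the $y_i$. Since $n$ is even, (1) is the space of $\s_\mu$-invariant holomorphic forms on $Y$ that change sign under each $y_i\mapsto-y_i$.

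The map $Y\to Z$ given by $u=y_1\cdots y_n$ is birationally the quotient by the group of changes of an even number of signs. The same holds for the map $Y'\to Z$ given by $u=w_1\cdots w_N$. Both maps are $\s_N$-equivariant, and the lemma follows.
\end{proof}

\section{Linear relations for the leading term}\label{sec-rel}
We will repeatedly use the following consequence of Lagrange's formula. If $z_0,\ldots,z_\ell$ are distinct and $c(t)$ is a polynomial of degree at most $\ell$, then
\begin{equation}\label{eq-lag}
\sum_{s=0}^{\ell}\frac{c(z_s)}{\prod_{r\neq s}(z_s-z_r)}=\text{the coefficient of $t^\ell$ in $c(t)$}.
\end{equation}

\begin{ntn}
Let $K$ be the function field of $B$, and put $\Omega:=\Omega^1_{K/\C}$, which has dimension $2h-1$ over $K$. Fix a nonzero $p$-form $\omega$ as in Lemma~\ref{lem-rec}(3). Then $w_1\cdots w_N\,\omega$ is a rational form on $B\times\Ab^N$, and we write
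$$w_1\cdots w_N\,\omega=\sum_{T\subset\{1,\ldots,N\}}A_T\wedge d\alpha_T,\qquad A_T\in\textstyle\bigwedge^{p-\abs T}\Omega\otimes_KK(\alpha_1,\ldots,\alpha_N),$$
where $d\alpha_T$ is the product of the $d\alpha_j$, $j\in T$, in increasing order. We call $A:=A_{\{1,\ldots,N\}}$ the \emph{leading term}. It is alternating under $\s_\mu$.
\end{ntn}

\begin{lem}\label{lem-reg}
Each $A_T$ is a polynomial in $\alpha_1,\ldots,\alpha_N$. Its degree in $\alpha_j$ is at most $h-1$ if $j\in T$, and at most $h+1$ if $j\notin T$. If $j\notin T$, then
\begin{equation}\label{eq-ram}
A_T|_{\alpha_j=x_i}=\pm A_{T\cup\{j\}}|_{\alpha_j=x_i}\wedge dx_i\qquad\text{for $1\leq i\leq n$},
\end{equation}
with a sign that is independent of $i$. Here $dx_i=0$ for $i\leq3$.
\end{lem}
\begin{proof}
The form $\omega$ is regular on $\Dd^N$. Hence the $A_T$ have no poles on $B\times\Ab^N$ outside the branch divisors $\alpha_j=x_i$. Fix $j$ and write $w_1\cdots w_N\,\omega=\omega'\wedge d\alpha_j+\omega''$, where $\omega'$ and $\omega''$ do not contain $d\alpha_j$.

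Near a general point of $\Dd^N$ above $\alpha_j=x_i$, we replace the coordinate $\alpha_j$ by $\zeta:=(\alpha_j-x_i)^{1/2}$. There $w_1\cdots w_N$ is $\zeta$ times a unit, so up to a unit $\omega$ equals
$$2\,\omega'\wedge d\zeta+\zeta^{-1}(\omega'\wedge dx_i+\omega'').$$
It follows that $\omega'$ is regular along $\alpha_j=x_i$, and that $\omega'\wedge dx_i+\omega''$ vanishes along this divisor. So the $A_T$ are polynomials, and taking the coefficient of $d\alpha_T$ gives \eqref{eq-ram}.

Above $\alpha_j=\infty$, the function $1/\alpha_j$ is a coordinate, $w_j$ has a pole of order $h+1$ and $d\alpha_j$ has a pole of order $2$. This gives the bounds on the degrees.
\end{proof}

\begin{lem}\label{lem-lead}
The leading term $A$ is nonzero. For $1\leq j\leq N$ and $0\leq k\leq h-1$ it satisfies
\begin{equation}\label{eq-kos}
\sum_{i=1}^n\frac{x_i^k\,dx_i}{P'(x_i)}\wedge A|_{\alpha_j=x_i}=0.
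\end{equation}
\end{lem}
\begin{proof}
Let $T$ be maximal with $A_T\neq0$, and suppose that $j\notin T$. By \eqref{eq-ram}, $A_T$ vanishes for $2h+2$ values of $\alpha_j$. Its degree in $\alpha_j$ is at most $h+1$, which is a contradiction. Thus $A\neq0$.

Now take $T=\{1,\ldots,N\}\setminus\{j\}$. The polynomial $\alpha_j^kA_T$ has degree at most $2h=n-2$ in $\alpha_j$. Applying \eqref{eq-lag} to it at the points $x_1,\ldots,x_n$, and inserting \eqref{eq-ram}, gives \eqref{eq-kos}.
\end{proof}

Put $\ell:=p-N$. Since $A\neq0$, we have $0\leq\ell\leq2h-1$. Define a linear map from the polynomials over $K$ of degree at most $2h-2$ to $\Omega$ by
$$\tau(c):=\sum_{i=1}^n\frac{c(x_i)\,dx_i}{P'(x_i)}.$$
A polynomial in its kernel vanishes at the $2h-1$ points $x_4,\ldots,x_n$, so $\tau$ is an isomorphism. Sending $\tau(c_1)\wedge\cdots\wedge\tau(c_\ell)$ to $\det(c_r(z_s))$ therefore identifies $\bigwedge^\ell\Omega$ with a space of alternating polynomials in $z_1,\ldots,z_\ell$. In this way we regard the leading term as a nonzero polynomial
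$$A(\alpha_1,\ldots,\alpha_N;z_1,\ldots,z_\ell)$$
with coefficients in $K$.

\begin{lem}\label{lem-poly}
For $1\leq j\leq N$ and $0\leq k\leq h-1$ we have
$$\sum_{s=0}^\ell(-1)^s\,z_s^k\,A(\alpha_1,\ldots,\alpha_{j-1},z_s,\alpha_{j+1},\ldots,\alpha_N;z_0,\ldots,\widehat{z_s},\ldots,z_\ell)=0.$$
\end{lem}
\begin{proof}
Write $A=\sum_{e=0}^{h-1}A^{(e)}\alpha_j^e$. Equation \eqref{eq-kos} says that $\sum_e\tau(t^{e+k})\wedge A^{(e)}=0$. By expansion of a determinant along its first row, $\tau(c)\wedge\eta$ corresponds to the polynomial $\sum_s(-1)^sc(z_s)\,\eta(z_0,\ldots,\widehat{z_s},\ldots,z_\ell)$.
\end{proof}

\section{Interpolation on tuples of distinct points}\label{sec-int}
In this section $N\geq1$ and $d\geq0$ are arbitrary integers.

\begin{dfn}
For a finite subset $\Sigma$ of a field, let $\Sigma^{(N)}$ be the set of $N$-tuples of distinct elements of $\Sigma$. A function on $\Sigma^{(N)}$ is \emph{separately of degree at most $d$} if, whenever all entries but one are fixed, it agrees with a polynomial of degree at most $d$ in the remaining entry.
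\end{dfn}

\begin{lem}\label{lem-unique}
Assume that $\abs\Sigma\geq N+d$. If a polynomial of degree at most $d$ in each of $N$ variables vanishes on $\Sigma^{(N)}$, then it is zero.
\end{lem}
\begin{proof}
Its product with the Vandermonde determinant vanishes on all of $\Sigma^N$, and has degree at most $d+N-1<\abs\Sigma$ in each variable.
\end{proof}

\begin{lem}\label{lem-interp}
Assume that $\abs\Sigma\geq N+2d+1$. If a function $\varphi$ on $\Sigma^{(N)}$ is separately of degree at most $d$, then it is the restriction of a polynomial of degree at most $d$ in each variable.
\end{lem}
\begin{proof}
We use induction on $N$, the case $N=1$ being clear. For each $b\in\Sigma$, the induction hypothesis gives a polynomial $\varphi_b$, of degree at most $d$ in each of $N-1$ variables, that agrees with $\varphi(\,\cdot\,,b)$ on $(\Sigma\setminus\{b\})^{(N-1)}$. For a subset $\Sigma_0\subset\Sigma$ with $d+2$ elements, put
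$$\psi:=\sum_{b\in\Sigma_0}\frac{\varphi_b}{\prod_{b'\in\Sigma_0\setminus\{b\}}(b-b')}.$$
Since $\varphi$ has degree at most $d$ in its last entry, equation \eqref{eq-lag} shows that $\psi$ vanishes on $(\Sigma\setminus\Sigma_0)^{(N-1)}$. We have $\abs{\Sigma\setminus\Sigma_0}\geq(N-1)+d$, so $\psi=0$ by Lemma~\ref{lem-unique}.

Consider any coefficient of $\varphi_b$ as a function of $b$. By \eqref{eq-lag} and what we have just shown, it agrees with a polynomial of degree at most $d$ on every subset of $\Sigma$ with $d+2$ elements. Keeping $d+1$ of these elements fixed, we see that it agrees with one such polynomial on all of $\Sigma$.
\end{proof}

\section{Vanishing results}\label{sec-van}

\begin{lem}\label{lem-bound}
If $n\geq4$ is even and $H^{p,0}_{\new}(H^\mu_{g,n})\neq0$, then
\begin{equation}\label{eq-bound}
2g+\mu_1+\frac n2\;\leq\;p\;\leq\;2g-1+n.
\end{equation}
\end{lem}
\begin{proof}
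The upper bound is the dimension of $H^\mu_{g,n}$. For the lower bound, let $A(\alpha;z)$ be the nonzero polynomial that Lemma~\ref{lem-rec} and Section~\ref{sec-rel} attach to a nonzero new form. Choose a point with distinct coordinates in $K$ at which $A$ does not vanish, and let $\Sigma$ be the set of its $N+\ell$ coordinates. For $a\in\Sigma^{(N)}$ put
$$\varphi(a):=\frac{A(a;z_1,\ldots,z_\ell)}{\prod_{r<s}(z_s-z_r)},$$
where $z_1,\ldots,z_\ell$ are the elements of $\Sigma$ that do not occur in $a$. Their order does not matter, because $A$ is alternating in $z$. The function $\varphi$ is nonzero, and it is alternating under $\s_\mu$.

Put $d:=\ell-h$. Fix all entries of $a$ except the $j$th, and let $z_0,\ldots,z_\ell$ be the possible values of that entry. Let $c(t)$ be the polynomial of degree at most $\ell$ that interpolates $\varphi$ at these values. Dividing the identity of Lemma~\ref{lem-poly} by the Vandermonde determinant of $z_0,\ldots,z_\ell$ gives
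$$\sum_{s=0}^\ell\frac{z_s^k\,c(z_s)}{\prod_{r\neq s}(z_s-z_r)}=0\qquad\text{for $0\leq k\leq h-1$}.$$
If $c$ were nonzero of degree $e>d$, then the choice $k=\ell-e$ would contradict \eqref{eq-lag}. Since $\varphi\neq0$, we conclude that $d\geq0$ and that $\varphi$ is separately of degree at most $d$.

From $\ell\leq2h-1$ we get $h\geq d+1$, and hence $\abs\Sigma=N+h+d\geq N+2d+1$. By Lemma~\ref{lem-interp}, $\varphi$ is the restriction of a nonzero polynomial of degree at most $d$ in each variable. By Lemma~\ref{lem-unique}, this polynomial is alternating in its first $\mu_1$ variables. It is then divisible by their Vandermonde determinant, so $d\geq\mu_1-1$. Therefore
$$p=N+h+d\geq(2g+2)+\Bigl(\frac n2-1\Bigr)+\mu_1-1.\qedhere$$
\end{proof}

\begin{thm}\label{thm-vanish}
For any $g\geq2$, $n\geq0$, $p>0$ and any partition $\mu$ of $2g+2$,
$$H^{p,0}(H^\mu_{g,n})=\bigoplus_SH^{p,0}_{\new}(H^\mu_{g,\abs S}),$$
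where $S$ runs over the subsets of $\{1,\ldots,n\}$ of even cardinality such that
$$2\mu_1+2\;\leq\;\abs S\;\leq\;2(p-2g-\mu_1).$$
In particular, $H^{p,0}(H^\mu_{g,n})=0$ for $0<p<2g+2\mu_1+1$.
\end{thm}
\begin{proof}
Combine Lemmas~\ref{lem-dec} and~\ref{lem-bound}. The upper bound on $\abs S$ is the first inequality of \eqref{eq-bound}, and the lower bound follows by comparing the two outer terms.
\end{proof}

\section{Forms of top degree}\label{sec-top}
Let again $n=2h+2\geq4$. By Lemma~\ref{lem-dec}, every holomorphic form of the top degree $2g-1+n$ on $H^\mu_{g,n}$ is new. We now let all $N+n$ points $\alpha_j$ and $x_i$ vary, and we denote them collectively by $\xi_1,\ldots,\xi_{N+n}$.

\begin{dfn}
A rational function $\Phi$ of the $\xi_i$ is an \emph{invariant of degree $d_i$ in $\xi_i$} if every substitution $\xi\mapsto(a\xi+b)/(c\xi+e)$ with $ae-bc=1$ multiplies it by $\prod_i(c\xi_i+e)^{-d_i}$. For a set $I$ of variables, let $v_I(\Phi)$ be the order of vanishing of $\Phi$ at a general point of the diagonal where the variables in $I$ coincide. We write $m(I)$ and $k(I)$ for the numbers of $\alpha$'s and of $x$'s in $I$.
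\end{dfn}

\begin{lem}\label{lem-top}
The space $H^{2g-1+n,0}(H^\mu_{g,n})$ is isomorphic to the space of polynomial invariants $\Phi$, of degree $h-1$ in each $\alpha_j$ and of degree $g-1$ in each $x_i$, that are alternating under $\s_\mu$ and satisfy
\begin{equation}\label{eq-cond}
e_I(\Phi):=v_I(\Phi)+m(I)+k(I)-1-\tfrac12\,m(I)\,k(I)>0
\end{equation}
for all $I$ with $2\leq\abs I\leq N+n-2$. For any invariant of these degrees, $e_I(\Phi)$ is unchanged when $I$ is replaced by its complement.
\end{lem}
\begin{proof}
Let $\nu$ be the contraction of $d\xi_1\wedge\cdots\wedge d\xi_{N+n}$ with the three vector fields $\sum_i\xi_i^r\,\partial/\partial\xi_i$, $r=0,1,2$. On a slice where $\xi_a$, $\xi_b$ and $\xi_c$ are constant, $\nu$ is $\pm(\xi_a-\xi_b)(\xi_a-\xi_c)(\xi_b-\xi_c)$ times the product of the other differentials.

The variety $Z$ is birationally a double cover of $\Mm_{0,N+n}$. The function $R$ is an invariant of degree $2h+2$ in each $\alpha_j$ and $2g+2$ in each $x_i$, and $\nu$ transforms with degree $2$ in every variable. So the rational forms of top degree on $Z$ that change sign with $u$ are the forms $\Phi\nu/\sqrt R$, where $\Phi$ is a rational invariant of the stated degrees. Such a form is $\s_\mu$-invariant precisely when $\Phi$ is alternating.

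We test square integrability on $\Mmb_{0,N+n}$. Its boundary has normal crossings and contains the branch locus. The form is therefore square integrable if and only if it has no poles on $\Mm_{0,N+n}$ and has order greater than $-1$ along each boundary divisor $\delta_I$, these orders being half-integers.

To find the order along $\delta_I$, take a slice with $\xi_a=0$ in $I$ and with $\xi_b$, $\xi_c$ outside $I$. Write the other variables in $I$ as $\varepsilon$ times new variables, one of which is set equal to $1$. Then $\varepsilon$ is a local equation for $\delta_I$. The orders in $\varepsilon$ of $\Phi$, $\nu$ and $R$ are $v_I(\Phi)$, $\abs I-2$ and $m(I)k(I)$ respectively, so the order of the form is $e_I(\Phi)-1$. The last statement follows, since $I$ and its complement define the same divisor.

For $\abs I=2$, condition \eqref{eq-cond} says that $v_I(\Phi)\geq0$. Together with the absence of poles on $\Mm_{0,N+n}$, this means that $\Phi$ is a polynomial. We conclude by Lemma~\ref{lem-rec}.
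\end{proof}

\section{Results for degree $6g+5$}\label{sec-res}

\begin{dfn}
Let $W_g$ be the space of polynomial invariants $F(x_1,\ldots,x_{4g+6})$, of degree $g-1$ in each variable, such that
$$v_J(F)>\frac12\Bigl\lfloor\frac{(\abs J-5)^2}4\Bigr\rfloor-2\qquad\text{for all sets $J$ of variables with $9\leq\abs J\leq2g+3$}.$$
\end{dfn}

We write $\Delta(X)$ for the Vandermonde determinant of an ordered set $X$ of variables. It is an invariant of degree $\abs X-1$ in each of them.

\begin{lem}\label{lem-W}
There is an isomorphism $H^{6g+5,0}(H_{g,4g+6})\cong W_g$.
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem-top} with $\mu=(N)$ and $h=N$. An alternating polynomial of degree at most $N-1$ in each of $\alpha_1,\ldots,\alpha_N$ has the form $\Phi=\Delta(\alpha_1,\ldots,\alpha_N)F$, where $F$ depends only on the $x_i$. Put $m=m(I)$ and $k=k(I)$, and let $J$ be the set of $x$'s in $I$. Then $v_I(\Phi)=\binom m2+v_J(F)$, and \eqref{eq-cond} becomes
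\begin{equation}\label{eq-F}
v_J(F)>\tfrac12(m-2)(k-m-3)-2.
\end{equation}
Passing to the complement, we may assume that $k\leq2g+3$. If $k\leq1$, the right hand side is negative, because $m+k\geq2$. If $k\geq2$, its maximum over $m$ is $\frac12\lfloor(k-5)^2/4\rfloor-2$, attained at the admissible value $m=\lfloor(k-1)/2\rfloor$. This maximum is negative for $2\leq k\leq8$.
\end{proof}

\begin{lem}\label{lem-exist}
The space $W_g$ is nonzero.
\end{lem}
\begin{proof}
Divide $x_7,\ldots,x_{4g+6}$ into four sets $X_1,\ldots,X_4$ of $g$ variables each, and put
$$\Phi:=\Delta(\alpha_1,\ldots,\alpha_N)\,\bigl((x_1-x_2)(x_3-x_4)(x_5-x_6)\bigr)^{g-1}\prod_{c=1}^4\Delta(X_c).$$
This is a nonzero alternating invariant of the right degrees, and we check \eqref{eq-cond}. Put $m=m(I)$ and $k_c=\abs{I\cap X_c}$, and let $b$ be the number of $x_1,\ldots,x_6$ that lie in $I$. Passing to the complement, we may assume that $b\leq3$.

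If $m\leq1$, then \eqref{eq-cond} holds for every polynomial. If $m\geq2$, we use the inequality $k_c(k_c+1-m)\geq-(m-1)^2/4$ to get
\begin{equation}\label{eq-est}
e_I(\Phi)\geq\frac{m(m+1)}2+\sum_{c=1}^4\frac{k_c(k_c+1-m)}2-\frac{b(m-2)}2-1\geq\frac32+\frac{(3-b)(m-2)}2,
\end{equation}
and this is positive.
\end{proof}

\begin{thm}\label{thm-main}
For any $g\geq2$ and $n\geq0$,
$$H^{p,0}(H_{g,n})\cong\begin{cases}0&\text{if $0<p<6g+5$};\\[2pt] W_g^{\oplus\binom n{4g+6}}&\text{if $p=6g+5$}.\end{cases}$$
The summands are the pullbacks of the canonical forms on $H_{g,4g+6}$ along the forgetful maps. In particular, $H^{6g+5,0}(H_{g,n})\neq0$ if and only if $n\geq4g+6$.
\end{thm}
\begin{proof}
Take $\mu=(2g+2)$ in Theorem~\ref{thm-vanish}. The sets $S$ that occur satisfy $4g+6\leq\abs S\leq2p-8g-4$. There are none if $p<6g+5$, and if $p=6g+5$ they all have $4g+6$ elements. Now apply Lemmas~\ref{lem-W} and~\ref{lem-exist}.
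\end{proof}

\begin{exa}
For $g=2$ the definition of $W_g$ contains no vanishing conditions. So $W_2$ is the space of multilinear invariants of $14$ points, whose dimension is the Catalan number $429$. This recovers the holomorphic $17$-forms on $\Mmb_{2,14}$, compare \cite{CLPW}.
\end{exa}

The bound of Theorem~\ref{thm-vanish} is also attained when one Weierstrass point is labelled, and when all of them are.

\begin{exa}
Let $\mu=(2g+1,1)$ and $n=4g+4$. Divide $x_5,\ldots,x_n$ into four sets $X_c$ of $g$ variables each. Let $\Phi$ be the product of $\Delta(\alpha_1,\ldots,\alpha_{N-1})\prod_c\Delta(X_c)$ and
$$(x_1-x_2)^{g-2}(\alpha_N-x_1)(\alpha_N-x_2)(\alpha_N-x_3)^{g-1}(\alpha_N-x_4)^{g-1}.$$
In checking \eqref{eq-cond} we may assume that $\alpha_N\notin I$ and that $m=m(I)\geq2$. Let $b$ be the number of $x_1,\ldots,x_4$ in $I$. If $b\leq3$, then \eqref{eq-est} applies. If $b=4$, we may add $g-2$ to its right hand side, which gives $e_I(\Phi)\geq(2g+1-m)/2\geq0$. Equality throughout would force $m=2g+1$ and $k_c=g$ for all $c$. Then $\abs I=N+n-1$, which is excluded. So with one labelled Weierstrass point the least degree is $6g+3$.
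\end{exa}

\begin{exa}
Let $\mu=(1,\ldots,1)$ and $n=4$. Then $\Phi$ does not depend on the $\alpha_j$. In \eqref{eq-cond} we may assume that $k(I)\leq2$, and the condition then holds for every polynomial. The invariants of degree $g-1$ in each of four points form a space of dimension $g$. So with all Weierstrass points labelled the least degree is $2g+3$, and $H^{2g+3,0}(H^\mu_{g,n})$ has dimension $g\binom n4$ for all $n$.
\end{exa}

\section{Cohomological results}\label{sec-coh}
Let $\pi:\mathcal C\to\Hh_g$ be the universal curve and put $\V:=R^1\pi_*\Q$. For a partition $\lambda$ with at most $g$ parts, let $\V_\lambda$ be the associated symplectic local system. We normalize it as a direct summand of $\V^{\otimes\abs\lambda}$, so that it has weight $\abs\lambda$.

\begin{thm}
Assume that $\abs\lambda>0$ and that the Hodge type $(j+\abs\lambda,0)$ occurs in $H^j(\Hh_g,\V_\lambda)$. Then $\abs\lambda\geq4g+6$ and $2j+\abs\lambda\geq8g+4$.
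\end{thm}
\begin{proof}
Put $n=\abs\lambda$ and $p=j+n$. By the Leray spectral sequence, $H^j(\Hh_g,\V^{\otimes n})$ is the part of $H^p(\mathcal C^n,\Q)$ on which all $n$ hyperelliptic involutions act by $-1$. Removing a proper closed substack from a smooth Deligne--Mumford stack changes its cohomology only by Hodge types $(a,b)$ with $a,b\geq1$. The component of type $(p,0)$ of this part is therefore $H^{p,0}_{\new}(H_{g,n})$. By Theorem~\ref{thm-vanish}, it can be nonzero only if $4g+6\leq n\leq2p-8g-4$.
\end{proof}

\end{document}
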